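\documentclass[letterpaper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\maj}{maj}

\title{A direct proof of the King--Reed bound on the chromatic number of quasi-line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
King and Reed proved that every quasi-line graph can be coloured in polynomial time with at most $\chi_f+3\sqrt{\chi_f}$ colours. They deduced this from a bound for line graphs by way of Chudnovsky and Seymour's structure theory of claw-free graphs. We give an elementary deduction that uses none of that theory. It also costs no extra colours, so the bound for line graphs carries over unchanged.
\end{abstract}

\section{Introduction}

The chromatic number $\chi$ is hard to compute, so it is useful to know when it is close to its linear programming relaxation. A {\em fractional $c$-colouring} of a graph $G$ gives the stable sets nonnegative weights with sum $c$, so that the sets containing any given vertex have total weight $1$. We allow weight on the empty set. The least possible $c$ is the {\em fractional chromatic number} $\chi_f(G)$.

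For line graphs, by which we mean line graphs $L(H)$ of loopless multigraphs $H$, Kahn \cite{kahn} showed that $\chi\leq(1+o(1))\chi_f$. Sanders and Steurer \cite{ss} obtained an explicit and algorithmic bound, which we take in the form given in \cite[Theorem 1]{kr}:

\begin{theorem}\label{thm:ss}
There is a polynomial-time algorithm that colours each line graph $G$ with at most $\chi_f(G)+\sqrt{\frac92\chi_f(G)}$ colours.
\end{theorem}

Line graphs belong to the larger class of {\em quasi-line} graphs, in which every neighbourhood is a union of two cliques. In particular these graphs are {\em claw-free}: no vertex has three pairwise nonadjacent neighbours. Starting from Theorem \ref{thm:ss}, King and Reed \cite{kr} proved:

\begin{theorem}\label{thm:main}
If $G$ is quasi-line then $\chi(G)\leq\lfloor\chi_f(G)+3\sqrt{\chi_f(G)}\rfloor$, and a colouring within this bound can be found in polynomial time.
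\end{theorem}

Their proof rests on the structure theorem for quasi-line graphs, which Chudnovsky and Seymour \cite{cs7} derive from their long series of papers on claw-free graphs. It also needs results on colouring circular interval graphs, clique cutset decomposition, a separate algorithm to find the structure, and a minimum degree argument that repairs the fractional colouring at the price of extra colours.

We start from the same theorem on line graphs, and prove the following using nothing beyond K\H{o}nig's matching theorem.

\begin{theorem}\label{thm:transfer}
Let $c$ be a real number and $k\geq c$ an integer. If every line graph with $\chi_f\leq c$ is $k$-colourable, then so is every quasi-line graph with $\chi_f\leq c$.
\end{theorem}

Taking $c=\chi_f(G)$ and $k=\lfloor c+\sqrt{9c/2}\rfloor$ gives the bound in Theorem \ref{thm:main}, with $\sqrt{9/2}$ in place of $3$.

There are two main simplifications. First, the structure we need can be read off from the triangles of the graph. Second, one pendant edge per strip makes it unnecessary to repair the fractional colouring. Section \ref{sec:sketch} outlines the argument, Sections \ref{sec:structure}--\ref{sec:proof} give the proofs, and Section \ref{sec:algorithmic} gives the algorithm. We first describe the structure.

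\subsection{The structural foundation}

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. A vertex outside a set is {\em complete} to it if adjacent to all of it, {\em anticomplete} to it if adjacent to none of it, and {\em mixed} on it otherwise. A vertex is {\em simplicial} if its neighbourhood is a clique.

\subsubsection{Circular interval graphs and compositions of strips}

In a linearly or cyclically ordered set of vertices, a {\em clique interval} is a clique consisting of consecutive vertices. We call $G$ a {\em circular interval graph} if $V(G)$ has a cyclic order in which every edge lies in a clique interval.

A {\em strip} is a linearly ordered set $S$ of vertices with two specified clique intervals $X_S$ and $Y_S$, containing the first and last vertex of $S$ respectively. These are its {\em terminals}. They may intersect, and we count them as two terminals even if they are equal. We call $G$ a {\em composition of strips} if $V(G)$ can be partitioned into strips, and the terminals can be partitioned into groups, so that
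\begin{itemize}
\item the terminals in each group are pairwise disjoint and their union is a clique, called a {\em hub}, and
\item every edge lies in a hub or in a clique interval of a strip.
\end{itemize}

\subsubsection{The structure theorem}

A {\em nonlinear pair} (short for nonlinear homogeneous pair of cliques) consists of disjoint cliques $A$ and $B$ such that $G[A\cup B]$ contains an induced $4$-cycle and no vertex outside $A\cup B$ is mixed on $A$ or on $B$. A quasi-line graph is {\em reduced} if it is connected and has no simplicial vertex and no nonlinear pair. We will prove the following form of Chudnovsky and Seymour's theorem from scratch.

\begin{theorem}\label{thm:structure}
Every reduced quasi-line graph is a circular interval graph or a composition of strips.
\end{theorem}

The closest direct approach we know is that of Faenza, Oriolo and Stauffer \cite{fos}, who obtain a coarser decomposition; see also Nobili and Sassano \cite{ns}. Our hubs will be the {\em articulation cliques} of \cite{fos}.

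\section{A proof sketch}\label{sec:sketch}

As we show below, it is enough to colour reduced graphs, so Theorem \ref{thm:structure} leaves two cases. The first is settled by a result of Niessen and Kind \cite{nk}, which we reprove along the way. Throughout, $k$ is a positive integer.

\begin{lemma}\label{lem:circle}
A circular interval graph with a fractional $k$-colouring is $k$-colourable.
\end{lemma}

In the second case $G$ is a composition of strips. Fix a fractional $c$-colouring of $G$, where $c\leq k$. Following \cite{kr}, let the {\em overlap} $w_S$ of a strip $S$ be the total weight of the stable sets meeting both $X_S$ and $Y_S$. King and Reed spend colours to make every overlap an integer. Instead we show that a strip can accept either rounding of its overlap, and we let an edge colouring choose between them.

\begin{lemma}\label{lem:strip}
For each strip $S$ and each $j\in\{\lfloor w_S\rfloor,\lceil w_S\rceil\}$, we can assign colours from $\{1,\dots,k\}$ to $S$ so that no clique interval repeats a colour and exactly $j$ colours appear on both $X_S$ and $Y_S$.
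\end{lemma}

\begin{lemma}\label{lem:line}
There is a loopless multigraph $H$ with $\chi_f(L(H))\leq c$ such that every $k$-colouring of $L(H)$ yields a $k$-colouring of $G$.
\end{lemma}

Lemmas \ref{lem:circle} and \ref{lem:strip} both come from rounding partial sums. For Lemma \ref{lem:line} we replace each strip by a triangle with multiple edges and at most one pendant edge.

To prove Theorem \ref{thm:structure}, we show that each vertex of a reduced graph has two well-defined ``ends'', like an interval on a line or an edge of a multigraph. We can then ask of each vertex in a triangle whether the other two lie towards the same end or towards opposite ends. The answers identify the hubs and give the order along the strips.

\subsection{The easy cases}

Let $G$ be a counterexample to Theorem \ref{thm:transfer} with $|V(G)|+|E(G)|$ minimum. Taking subgraphs does not increase $\chi_f$, so $G$ is connected. A simplicial vertex has fewer than $c\leq k$ neighbours and could be coloured last, so there is none. The next lemma therefore shows that $G$ is reduced. It goes back to Chudnovsky and Ovetsky \cite{co}; we use the construction of King and Reed \cite{skeletal}.

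\begin{lemma}\label{lem:pair}
A quasi-line graph $G$ with a nonlinear pair $(A,B)$ has a proper quasi-line subgraph $G'$ such that every $k$-colouring of $G'$ yields a $k$-colouring of $G$.
\end{lemma}

\begin{proof}
Let $M$ be a largest clique of $G[A\cup B]$. Form $G'$ by deleting the edges between $A$ and $B$ that do not lie in $M$. Take an induced cycle $a_1a_2b_2b_1$ of $G$ with $a_i\in A$ and $b_i\in B$. At least one of $a_1b_1$ and $a_2b_2$ is deleted.

The neighbourhood of a vertex $v$ is affected only if $v\in A$, or $v\in B$, or $v$ is complete to $A\cup B$. In these cases let $u$ be $a_1$, $b_2$ or $v$ respectively, and partition $N_G(u)$ into cliques $K\ni a_2$ and $L\ni b_1$. Then $A\cup(K\setminus B)$ and $B\cup(L\setminus A)$ are cliques of $G'$ covering $N(v)$. So $G'$ is quasi-line.

In a colouring of $G'$, at most $|A|+|B|-|M|$ colours appear on both $A$ and $B$. By K\H{o}nig's theorem the complement of $G[A\cup B]$ has a matching of this size. Permute the colours within $A$ and within $B$ so that each shared colour lies on a matched pair. This properly colours $G$.
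\end{proof}

\section{Finding the strips}\label{sec:structure}

In this section we prove Theorem \ref{thm:structure}. Let $G$ be reduced. We may assume that no two vertices have the same closed neighbourhood. Indeed, deleting one of two such twins leaves a reduced graph, and we can reinsert it next to its twin and in the same terminals. We say that $u$ {\em dominates} $v$ if $N[v]\subsetneq N[u]$, and that two vertices are {\em comparable} if one dominates the other.

\subsection{The two ends of a vertex}

An {\em end} of $v$ is a maximal clique $Q$ containing $v$ such that $N[v]\setminus Q$ is a clique.

\begin{lemma}\label{lem:ends}
Every vertex $v$ has exactly two ends. Their union is $N[v]$, and their intersection consists of $v$ and the vertices dominating $v$.
\end{lemma}

\begin{proof}
The complement of $G[N(v)]$ is bipartite and has an edge. Let $C_1,\dots,C_m$ be the vertex sets of its components with at least two vertices. Each $C_i$ splits uniquely into two cliques of $G$, its {\em halves}. Put $C=\bigcup C_i$ and $D=N[v]\setminus C$, so that $D$ consists of $v$ and the vertices dominating it. If $m=1$, the ends of $v$ are the two sets obtained by adding a half to $D$, as required. We suppose that $m\geq2$, so that $G[C]$ contains an induced $4$-cycle, and find a nonlinear pair.

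For $u\in C$ let $Z(u)=N(u)\setminus N[v]$. We claim that $Z(u)$ is a clique complete to a half of every $C_i$. If $u\notin C_i$, partition $N(u)$ into two cliques; the one avoiding $v$ contains $Z(u)$ and a half of $C_i$. If $u\in C_i$, the previous case gives $Z(u)\subseteq Z(u')$ for some $u'\in C\setminus C_i$, and we apply it again to $u'$.

Let $Z$ be a largest set among the $Z(u)$. Choose a half of each $C_i$ complete to $Z$, let $B$ be the union of these halves, and let $A=C\setminus B$. Then $A$ and $B$ are cliques, and $Z(b)=Z$ for all $b\in B$. If $Z(a)\not\subseteq Z$ for some $a\in A$, then the claim makes $Z(a)$ complete to $A$. Thus $Z(a)\subseteq Z(a')$ for every $a'\in A$, and the same argument applied to $a'$ gives equality. In this case $(A,B)$ is a nonlinear pair.

Otherwise no vertex of $C$ has a neighbour outside $W=N[v]\cup Z$. Nor does a vertex of $D$, since it would be the centre of a claw with two leaves in $C$. Let $Z_0$ consist of the vertices of $Z$ with a neighbour outside $W$. Put $B'=B\cup(Z\setminus Z_0)$, and let $A'$ consist of the vertices of $A\cup D$ not complete to $B'$. These are cliques containing $B$ and $A$ respectively. Each vertex of $Z_0$ is complete to $B'$, and so by claw-freeness is anticomplete to $A'$. The vertices of $D\setminus A'$ are complete to both cliques, and those outside $W$ are anticomplete to both. Hence $(A',B')$ is a nonlinear pair.
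\end{proof}

If $u$ dominates $v$, then any end of $u$ containing $v$ is also an end of $v$. Since $N[u]\neq N[v]$, they share exactly one end. For a neighbour $u$ of $v$, we define the end $F(v,u)$ of $v$ {\em facing} $u$ as follows. If $u$ does not dominate $v$, it is the unique end of $v$ containing $u$. If $u$ dominates $v$, it is the end of $v$ not shared with $u$. Thus $u\in F(v,u)$ always, and for any end $Q$ of $v$ containing $u$,
\begin{equation}\label{eq:face}
F(v,u)\neq Q\quad\Longleftrightarrow\quad u\text{ dominates }v\text{ and }Q\text{ is an end of }u.
\end{equation}
Whenever we name one end $v^+$, the other is $v^-$.

\subsection{Parallel vertices}

For cliques $K_1,K_2,K_3$, let $\maj(K_1,K_2,K_3)$ be the set of vertices lying in at least two of them. This is a clique, since any two of its vertices lie in a common $K_i$.

Call two adjacent incomparable vertices $u,v$ {\em parallel} if $N[u]\cup N[v]$ is covered by two cliques, one of which contains both $u$ and $v$. A maximal clique extending that one is an end of both vertices, so in this case $F(u,v)=F(v,u)$.

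\begin{lemma}\label{lem:maj}
Let $u,v$ be adjacent and incomparable, with $u^+=F(u,v)$ and $v^+=F(v,u)$. If $u^-\cup v^-$ is covered by cliques $K$ and $L$ with $u,v\in K$, then $u$ and $v$ are parallel.
\end{lemma}

\begin{proof}
We check that $\maj(u^+,v^+,K)$ and $\maj(u^-,v^-,L)$ cover $N[u]\cup N[v]$. A vertex of $N[u]\setminus N[v]$ is in neither $u^+$ nor $K$, so it is in $u^-\cap L$. Likewise $N[v]\setminus N[u]\subseteq v^-\cap L$. A vertex of $N[u]\cap N[v]$ outside $u^+\cap v^+$ lies in an end of $u$, an end of $v$, and one of $K,L$, so it belongs to one of the two majorities.
\end{proof}

We now grow a nonlinear pair from $4$-cycles, a device also used in \cite{ck}.

\begin{lemma}\label{lem:parallel}
No two vertices are parallel.
\end{lemma}

\begin{proof}
Call $(a_1,a_2;b_1,b_2)$ a {\em square} if $a_1,a_2$ are parallel, $b_1\in N[a_1]\setminus N[a_2]$ and $b_2\in N[a_2]\setminus N[a_1]$. We claim that $(b_1,b_2;a_1,a_2)$ is then a square too. Cover $N[a_1]\cup N[a_2]$ by cliques $K$ and $L$ with $a_1,a_2\in L$. Then $b_1,b_2\in K$, so they are adjacent, and $a_1,a_2$ show that they are incomparable. The end $b_i^+=F(b_i,b_{3-i})$ avoids $a_i$, so $a_i\in b_i^-$ and $b_i^-\subseteq N[a_i]\subseteq K\cup L$. The claim follows from Lemma \ref{lem:maj}.

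If two vertices are parallel then there is a square. Start with its sets $A=\{a_1,a_2\}$ and $B=\{b_1,b_2\}$, and let $P=F(a_1,a_2)$ and $Q=F(b_1,b_2)$. Enlarge $A$ and $B$ as far as possible, keeping them disjoint, subject to two conditions:
\begin{itemize}
\item $P$ is an end of every vertex of $A$, and $Q$ is an end of every vertex of $B$;
\item as $(a_1,a_2;b_1,b_2)$ ranges over the squares with $a_i\in A$ and $b_i\in B$, the edges $a_1a_2$ connect $A$ and the edges $b_1b_2$ connect $B$.
\end{itemize}
The cliques $A$ and $B$ do not form a nonlinear pair, so by symmetry some $x\notin A\cup B$ is mixed on $A$. By the second condition, $x\in N[a_1]\setminus N[a_2]$ for one of these squares. Then $(a_1,a_2;x,b_2)$ is a square, so $x$ and $b_2$ are parallel and share the end $F(b_2,x)$. Both this end and $Q$ are ends of $b_2$ avoiding its neighbour $a_2$, since they contain $x$ and $b_1$ respectively. Hence they are equal, and we can add $x$ to $B$, a contradiction.
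\end{proof}

\subsection{Triangles and hubs}

In a triangle $uvw$, call $u$ {\em straight} if $F(u,v)\neq F(u,w)$. For the rest of this section, a {\em hub} is a clique that is an end of each of its vertices.

\begin{lemma}\label{lem:triangle}
Let $uvw$ be a triangle.
\begin{itemize}
\item[(i)] If $u$ and $v$ are straight, then they are incomparable and $w$ is straight.
\item[(ii)] If no vertex is straight, then $F(u,v)=F(v,u)$ and this clique is a hub.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $v$ dominates $u$, and let $Q$ be their shared end. Then $F(v,u)=Q\neq F(u,v)$, so $F(u,w)=Q\neq F(v,w)$. Thus $w\in Q$, and by \eqref{eq:face}, $w$ dominates $v$ and has $Q$ as an end. But then $w$ dominates $u$, and \eqref{eq:face} gives $F(u,w)\neq Q$, a contradiction. By symmetry $u$ and $v$ are incomparable.

In the notation of Lemma \ref{lem:maj} we have $w\in u^-\cap v^-$, so the two ends of $w$ cover $u^-\cup v^-$. Since $u$ and $v$ are not parallel, neither end of $w$ contains them both. So $w$ is straight.

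(ii) Suppose the maximal cliques $F(u,v)$ and $F(v,u)$ differ. Then there are distinct nonadjacent vertices $y\in F(u,v)$ and $x\in F(v,u)$. Both cliques contain $u,v,w$, so $x$ and $y$ are complete to the triangle. Since $F(w,x)\neq F(w,y)$, we may assume by symmetry that $F(w,x)$ differs from $F(w,u)=F(w,v)$. As $x$ is not adjacent to $y$, we also have $F(u,x)\neq F(u,v)$ and $F(v,x)=F(v,u)$.

Thus $u$ is straight in $xuv$ and $w$ is straight in $xwv$, while $v$ is straight in neither. By (i), $x$ is straight in neither, so $F(x,u)=F(x,v)=F(x,w)$. Now in $xuw$ the vertices $u$ and $w$ are straight and $x$ is not, contrary to (i).

By symmetry, then, $u,v,w$ all face one another with the same end $Q$. Let $t$ be any other vertex of $Q$. If one of $u,v,w$ does not face $t$ with $Q$, then $Q$ is an end of $t$ by \eqref{eq:face}. Otherwise, choose two of them that $t$ faces with the same end, say $u$ and $v$. Then $tuv$ has no straight vertex, so $F(t,u)=F(u,t)=Q$. Hence $Q$ is a hub.
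\end{proof}

Suppose that in a hub, $s$ is comparable with two incomparable vertices $t$ and $t'$. Then $s$ dominates both or is dominated by both, and we apply \eqref{eq:face} to the triangle $stt'$. In the first case exactly $t$ and $t'$ are straight. In the second, no vertex is straight but $F(s,t)\neq F(t,s)$. Both contradict Lemma \ref{lem:triangle}. So each hub is partitioned into {\em chains}, which are linearly ordered by domination, with vertices in different chains incomparable. The chains will be our terminals.

\subsection{Ordering the vertices}

Call an edge {\em inner} unless it joins different chains of a hub. By \eqref{eq:face}, $uv$ fails to be inner exactly when $F(u,v)=F(v,u)$ is a hub. The {\em side} of $v$ at an end $Q$ is the set of vertices $u$ such that $vu$ is inner and $F(v,u)=Q$. The two sides play the part of the in- and out-neighbourhoods in the local tournament description of circular interval graphs (see \cite{dhh}).

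Say that $s$ is {\em between} $v$ and $t$, and write $s<_vt$, if $vst$ is a triangle of inner edges whose only straight vertex is $s$. In this case $s$ and $t$ lie in the same side of $v$. Note that $s<_vt$ and $s<_tv$ mean the same thing.

\begin{lemma}\label{lem:order}
Each side of $v$ is linearly ordered by $<_v$. No vertex is between two consecutive members of this order.
\end{lemma}

\begin{proof}
Let $s,t$ be distinct vertices in the side at $v^+$. By Lemma \ref{lem:triangle}, exactly one of them, say $s$, is straight in $vst$. If $st$ were not inner, $F(t,s)=F(t,v)$ would be a hub containing $v$, with $s$ and $t$ in different chains. This is impossible since $vs$ and $vt$ are inner. So exactly one of $s<_vt$ and $t<_vs$ holds.

For transitivity we must exclude $r<_vs<_vt<_vr$. In that event $F(s,r)=F(s,v)\neq F(s,t)$, so $s$ is straight in $rst$. So are $r$ and $t$, and by Lemma \ref{lem:triangle}(i) the three are pairwise incomparable. Put $s^+=F(s,t)$ and $t^+=F(t,r)$, so that $t\in v^+\cap s^+$ and $v\in s^-\cap t^-$. Consider $x\in N[s]$. If $x\notin N[t]$ then $x\in s^-\subseteq N[v]$, and hence $x\in v^-$. If $x\notin N[v]$ then $x\in s^+\subseteq N[t]$, and hence $x\in t^+$. Otherwise $x$ lies in an end of each of $v,s,t$. Therefore
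\[
N[s]\subseteq\maj(v^+,s^+,t^+)\cup\maj(v^-,s^-,t^-).
\]
The first of these cliques contains $r,s,t$, so it extends to an end of $s$. Neither $r$ nor $t$ dominates $s$, so $F(s,r)=F(s,t)$, a contradiction.

Finally, suppose $s<_vt$ and $x$ is between $s$ and $t$. Then $x<_ts<_tv$, so $x<_tv$, that is, $x<_vt$. Since $x$ is straight in both $xts$ and $xtv$, we have $F(x,s)=F(x,v)$, which rules out $x<_vs$. So $s<_vx<_vt$, and $s,t$ are not consecutive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $T$ be the spanning subgraph of $G$ formed by the inner edges with no vertex between their endpoints. The neighbours of $v$ in $T$ are the first members of its nonempty sides, so the components of $T$ are paths and cycles. By Lemma \ref{lem:order}, $v$ followed by either of its sides is a path in $T$. Hence every inner edge lies in a clique of $G$ that is consecutive along $T$.

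Let $X$ be a chain of a hub $Q$. By \eqref{eq:face}, the side at $Q$ of a vertex $x\in X$ consists of the members of $X$ that $x$ dominates. Taking $x$ to be the top of the chain shows that $X$ is consecutive along $T$. Taking $x$ to be the bottom gives an empty side, so that $x$ has degree at most one in $T$. Conversely, suppose the side of a vertex $v$ at an end $Q$ is empty, and choose $u\in Q$ outside the other end of $v$. Then $vu$ is not inner, so $Q=F(v,u)$ is a hub, and $v$ is the bottom of its chain. Thus the chains, each taken with its hub, correspond bijectively to the empty sides.

If a component of $T$ is a cycle, it meets no chain. All edges of $G$ meeting it are therefore inner and stay within it. As $G$ is connected, it is a circular interval graph.

Otherwise every component of $T$ is a path. Each has exactly two empty sides, one at its first vertex and one at its last (these vertices may coincide). Taking the two corresponding chains as its terminals makes $G$ a composition of strips.
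\end{proof}

\section{Rounding along strips and circles}\label{sec:rounding}

We now prove Lemmas \ref{lem:circle} and \ref{lem:strip}. The tools are standard: rounding of partial sums as in \cite{bor}, and periodic colouring as in \cite{obb}. Our treatment of the circle is close to that of Gijswijt \cite{gijswijt}.

Take a fractional $k$-colouring, and a family $\mathcal F$ of stable sets whose total weight is an integer $r$. Let $z(v)$ be the weight of the members of $\mathcal F$ containing $v$, and write $z(I)=\sum_{v\in I}z(v)$. A stable set meets a clique at most once, so every clique $I$ satisfies
\begin{equation}\label{eq:z}
z(I)\leq r\qquad\text{and}\qquad |I|-z(I)\leq k-r.
\end{equation}
Given distinct vertices $v_1,\dots,v_n$ and $\theta\in[0,1)$, put
\[
\sigma_i=\lfloor\theta+z(v_1)+\dots+z(v_i)\rfloor,\qquad U=\{v_i\mid\sigma_i>\sigma_{i-1}\}.
\]
Since $0\leq z\leq1$, an interval $I=\{v_{i+1},\dots,v_j\}$ contains $\sigma_j-\sigma_i$ vertices of $U$. Thus
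\begin{equation}\label{eq:round}
\bigl|\,|U\cap I|-z(I)\,\bigr|<1.
\end{equation}
Colour the vertices of $U$ in order with $1,\dots,r,1,\dots,r,\dots$, and colour the remaining $v_i$ periodically with $r+1,\dots,k$. By \eqref{eq:z} and \eqref{eq:round}, a clique interval has at most $r$ vertices in $U$ and at most $k-r$ outside $U$, so it repeats no colour. (If $r=0$ or $r=k$, the corresponding set of vertices is empty.)

\begin{proof}[Proof of Lemma \ref{lem:strip}]
Add weight $k-c$ to the empty set. Apply the construction to $S$, with $\mathcal F$ the family of stable sets meeting $Y_S$. Then $r=|Y_S|$ and $z(X_S)=w_S$. As $z=1$ on $Y_S$, we have $Y_S\subseteq U$, and $Y_S$ receives exactly the colours $1,\dots,r$. The number of colours on both terminals is therefore $|U\cap X_S|=\lfloor\theta+w_S\rfloor$. Take $\theta=0$ or $\theta=\lceil w_S\rceil-w_S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:circle}]
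Choose a fractional $k$-colouring $\lambda$ minimizing $\sum_A\lambda(A)|A|^2$. Suppose two sets of positive weight have $|A|\geq|B|+2$. The graph is claw-free, so $A\triangle B$ induces paths and even cycles, one of which has exactly one more vertex in $A$ than in $B$. Exchange $A$ and $B$ on this component. Shifting a little weight from $A$ and $B$ to the two resulting stable sets decreases the sum, a contradiction.

Write $|V(G)|=qk+r$ with $0\leq r<k$. The sets of positive weight have average size $q+r/k$, so they all have size $q$ or $q+1$, and those of size $q+1$ have total weight $r$. Take the latter as $\mathcal F$, cut the circle anywhere, and apply the construction with $\theta=0$. Then $|U|=z(V(G))=r(q+1)$, so \eqref{eq:round} also holds for complements of intervals. Moreover $|V(G)\setminus U|=(k-r)q$, so both periodic patterns close up around the circle. Hence no clique interval of the cyclic order repeats a colour.
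\end{proof}

\section{Completing the proof}\label{sec:proof}

It remains to construct $H$. For an integer overlap we use the same triangle as \cite{kr}; the edge $xq$ below absorbs the fractional part.

\begin{proof}[Proof of Lemma \ref{lem:line}]
Begin with one vertex for each hub. Consider a strip $S$ with overlap $w$, whose terminals $X$ and $Y$ belong to the hubs $x$ and $y$. Note that $w\leq\min\{|X|,|Y|\}$. Add two new vertices $p$ and $q$, and four classes of parallel edges:
\[
\begin{array}{c|cccc}
\text{class}&xy&xp&yp&xq\\ \hline
\text{size}&\lfloor w\rfloor&|X|-\lceil w\rceil&|Y|-\lfloor w\rfloor&\lceil w\rceil-\lfloor w\rfloor
\end{array}
\]
Doing this for every strip gives $H$. If $x=y$ then $X$ and $Y$ are disjoint parts of a clique, so $w=0$ and no loop arises; we still regard $xp$ and $yp$ as separate classes.

To fractionally colour $L(H)$, we let each stable set of $G$ select edges of $H$. For each strip in turn, split the weights of the stable sets as needed and select as follows:
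\[
\begin{array}{l|l|l}
\text{terminals met}&\text{selection}&\text{total weight}\\ \hline
X\text{ and }Y&xy&\lfloor w\rfloor\\
X\text{ and }Y&xq\text{ and }yp&w-\lfloor w\rfloor\\
X\text{ only}&xq&\lceil w\rceil-w\\
X\text{ only}&xp&|X|-\lceil w\rceil\\
Y\text{ only}&yp&|Y|-w
\end{array}
\]
Each class is selected with total weight equal to its size, and we share this weight equally among its edges. A stable set meets at most one terminal of each hub, so the edges it selects form a matching. Thus $\chi_f(L(H))\leq c$.

Now take a proper $k$-edge-colouring of $H$. For the strip $S$, let $C_X$ be the set of colours on its classes $xy,xp,xq$, and let $C_Y$ be the set on its classes $xy,yp$. Then $|C_X|=|X|$ and $|C_Y|=|Y|$. The edges in the classes $xy,xp,yp$ pairwise meet, so $\lfloor w\rfloor\leq|C_X\cap C_Y|\leq\lceil w\rceil$. Apply Lemma \ref{lem:strip} with $j=|C_X\cap C_Y|$, and rename the colours on $S$ so that $X$ receives $C_X$ and $Y$ receives $C_Y$.

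Once this is done for every strip, the vertices of each hub carry the distinct colours of the edges at the corresponding vertex of $H$. Every edge of $G$ lies in a hub or a clique interval, so $G$ is properly coloured.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
A minimum counterexample is reduced. By Lemma \ref{lem:circle} it is not a circular interval graph, and by Lemma \ref{lem:line} it is not a composition of strips. This contradicts Theorem \ref{thm:structure}.
\end{proof}

\section{Algorithmic considerations}\label{sec:algorithmic}

We now finish the proof of Theorem \ref{thm:main}. As in \cite{kr}, we use the fact that an optimal fractional colouring of a claw-free graph, given as a list of weighted stable sets, can be found in polynomial time. This follows from the maximum-weight stable set algorithm of \cite{minty,nt} and the ellipsoid method \cite[Theorem 6.5.14]{gls}. Compute $c=\chi_f(G)$, put $k=\lfloor c+\sqrt{9c/2}\rfloor$, and proceed as follows.

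\begin{enumerate}
\item Delete simplicial vertices and apply Lemma \ref{lem:pair} until every component is reduced. There are at most $|V(G)|+|E(G)|$ steps, and Lemma \ref{lem:pair} needs only bipartite matching.

To find a nonlinear pair, try each induced cycle $a_1a_2b_2b_1$, starting with the sets $\{a_1,a_2\}$ and $\{b_1,b_2\}$. While an outside vertex is mixed on one set, add it to the other. Accept if both final sets are cliques. The process stays inside any nonlinear pair containing the starting sets, so it finds a pair if one exists.

\item In each component, set twins aside and find the ends of each vertex by $2$-colouring the complement of its neighbourhood. The hubs, the chains and the graph $T$ are then read off from their definitions. Reinsert the twins.

\item For a circular interval graph, the colouring in Section \ref{sec:rounding} needs only a vector $z$ with entries in $[0,1]$ and sum $r(q+1)$ that satisfies \eqref{eq:z} on clique intervals. We proved that one exists, and a linear program of polynomial size finds it.

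\item For a composition of strips, find an optimal fractional colouring and build $H$ from its overlaps. Colour $L(H)$ by Theorem \ref{thm:ss}, and then colour the strips as in Section \ref{sec:proof}.

\item Undo the reductions of Step 1.
\end{enumerate}

Each step takes polynomial time, and $k\leq\lfloor c+3\sqrt c\rfloor$. This proves Theorem \ref{thm:main}.

\section{Conclusion}

Since Theorem \ref{thm:transfer} loses no colours, better bounds for line graphs pass directly to quasi-line graphs. The Goldberg--Seymour conjecture, for which proofs are given in \cite{cjz,chyz}, states that $\chi(L(H))\leq\max\{\Delta(H)+1,\lceil\chi_f(L(H))\rceil\}$. Using this much deeper result in place of Theorem \ref{thm:ss}, we may take $k=\lfloor c\rfloor+1$ and obtain
\[
\chi(G)\leq\chi_f(G)+1
\]
for every quasi-line graph $G$. Equality holds for the line graph of the Petersen graph.

\end{document}
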